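# Extremal metrics and relative K-polystability: a proof without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoppa and Székelyhidi proved that a polarised manifold with an extremal Kähler metric is K-polystable relative to a maximal torus of automorphisms. We give a short proof. Instead of blowing up a point and constructing an extremal metric on the blow-up, we add a small bump to the scalar curvature near that point and apply the Schwarz lemma. The only differential equation we solve is linear. No gluing, pluripotential theory or previously known stability theorem is used.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a connected projective manifold of dimension $n\ge1$ and $L$ an ample line bundle. Let $T$ be a maximal torus of $\operatorname{Aut}(M,L)$. We count the fibrewise scalars as automorphisms, so they lie in $T$. Let $K\subset T$ be the maximal compact subgroup, and put $\mathfrak t=\operatorname{Hom}(\mathbb C^*,T)\otimes\mathbb R$.

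We recall the definitions of [D1, Sz1]. A *test configuration* $(\mathcal X,\mathcal L)$ is a flat projective $\mathbb C^*$-equivariant family over $\mathbb C$, with a relatively ample equivariant $\mathbb Q$-line bundle, whose fibre over $1$ is $(M,L)$. It is *compatible with $T$* if the action of $T$ extends to a fibre-preserving action on $(\mathcal X,\mathcal L)$ commuting with $\mathbb C^*$. It is a *product* if it is $(M,L)\times\mathbb C$ with a diagonal $\mathbb C^*$-action.

Let $\alpha$ be the $\mathbb C^*$-action on the central fibre of a compatible test configuration, and let $\eta\in\mathfrak t$. Write $A_k$ and $B_k$ for their generators on $H^0(\mathcal X_0,\mathcal L_0^k)$, and $d_k$ for the dimension of this space. For large divisible $k$,

$$d_k=a_0k^n+a_1k^{n-1}+\cdots,\qquad \operatorname{Tr}A_k=b_0k^{n+1}+b_1k^n+\cdots$$

are polynomials, and $\operatorname{Tr}(A_kB_k)$ is a polynomial of degree at most $n+2$. Set

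$$F(\alpha)=\frac{a_1}{a_0}b_0-b_1,\qquad 
\langle\alpha,\eta\rangle=\lim_{k\to\infty}k^{-n-2}\Big(\operatorname{Tr}(A_kB_k)-\frac{\operatorname{Tr}A_k\operatorname{Tr}B_k}{d_k}\Big),$$

and extend both by linearity. The *relative Futaki invariant* is $F_T=F(\alpha-\xi)$, where $\xi\in\mathfrak t$ is chosen so that $\alpha-\xi$ is orthogonal to $\mathfrak t$. This determines $\xi$ up to scalars, on which $F$ vanishes.

**Theorem.** *Suppose that $c_1(L)$ contains an extremal Kähler metric. Then $F_T\ge0$ for every test configuration $(\mathcal X,\mathcal L)$ compatible with $T$. If $F_T=0$, then the normalisation of $(\mathcal X,\mathcal L)$ is a product, and the normalisation map is an isomorphism outside a subset of codimension at least two. In particular, if $\mathcal X$ is normal and $F_T=0$, then $(\mathcal X,\mathcal L)$ is a product.*

That is, $(M,L)$ is K-polystable relative to $T$, which is the main theorem of [SS]. The equality case is worded there as "$\mathcal X$ is a product". Li and Xu [LX] later observed that, for non-normal $\mathcal X$, the definition of stability must disregard codimension two; see also [St2]. The statement above includes this standard correction. Section 5 shows that the correction is necessary and that the equality case above is exact.

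### 1.2. Earlier proofs

Donaldson [D2] proved a lower bound for the Calabi functional. It implies K-semistability in the constant scalar curvature (cscK) case and, as Székelyhidi showed, $F_T\ge0$ in the extremal case. The difficulty lies in the equality case, to which there are three earlier approaches.

1. **Blowing up.** Stoppa [St1] treated cscK manifolds with discrete automorphism group, and Stoppa–Székelyhidi [SS] treated the general case. They blow up a suitable point and expand the Futaki invariant of the blown-up test configuration. They then apply semistability to the extremal metric on the blow-up, which is supplied by the gluing theorems of Arezzo–Pacard and Arezzo–Pacard–Singer [AP, APS]. Dervan [De] extended this method to Kähler manifolds.

2. **Chow norms.** Mabuchi [M1, M2] developed an approach through the asymptotic analysis of Chow norms.

3. **The K-energy.** Berman–Darvas–Lu [BDL] proved that cscK manifolds are K-polystable, with no equivariance assumption. Boucksom–Jonsson [BJ] characterise the existence of extremal metrics by a uniform stability condition. These stronger results rest on convexity of the K-energy along weak geodesics, regularity of its finite-energy minimisers, and slope formulas.

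For toric test configurations there are direct proofs, by Zhou–Zhu [ZZ] and, using partial Bergman kernels, by Pokorny–Singer [PS].

### 1.3. What is new

The contribution of this paper is the proof. To any $K$-invariant Kähler metric in $c_1(L)$, with scalar curvature $S$, we attach uniformly bounded functions $u_k$ on $M$ satisfying

$$2F_T\ge-\int_M u_kS\,dV-o(1)\qquad(k\to\infty).$$

They are asymptotically orthogonal to the Hamiltonians of $K$, so the right side tends to $0$ for an extremal metric.

The new step is the following. Apart from a degenerate case, which is elementary algebra, the Schwarz lemma gives $u_k\le-\delta+o(1)$ on an open set $U$. Here $U$ and $\delta>0$ are *the same for all metrics near the extremal one*. We perturb the extremal metric so that, to first order and modulo Hamiltonians, $S$ gains a positive bump supported in $U$. The displayed inequality then gives $F_T>0$.

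This step replaces both the gluing theorem and the computation on the blown-up test configuration. The manifold, the polarisation and the test configuration never change. Besides the description of test configurations by filtrations, we quote three classical facts, (I)–(III) below. All three are also used in the blow-up proof, directly or through [D2] and [APS].

Several ideas come from earlier work. The plan of obtaining strict stability by a perturbation, and the choice of the point at which to perturb, are Stoppa's [St1]. The displayed inequality is what Donaldson's argument [D2] gives before Hölder's inequality is applied; we give a direct proof that involves no analysis on the central fibre. The functions $u_k$ are studied in [Hi, Fi], and a form of Lemma 1 appears in [Hi]. The decay used in Lemma 3 is the simplest case of the "forbidden region" phenomenon for partial Bergman kernels [SZ, PS].

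## 2. Standard material

### 2.1. The filtration of a test configuration

Fix a test configuration compatible with $T$. Replacing $L$ and $\mathcal L$ by a power, and $T$ by its image, multiplies $F_T$ by a positive number. So we may assume that $\mathcal L$ is a relatively very ample line bundle whose positive powers have no higher cohomology, and that

$$\mathcal R=\bigoplus_{k\ge0}H^0(\mathcal X,\mathcal L^k)$$

is generated over $\mathbb C[t]$ in degree one. Put $R_k=H^0(M,L^k)$ and $R=\bigoplus_k R_k$.

The $\mathbb C^*$-action trivialises the family over $t\neq0$. This identifies $\mathcal R$ with a Rees algebra

$$\mathcal R=\bigoplus_{k\ge 0,\ \lambda\in\mathbb Z}t^{-\lambda}\mathcal F^\lambda R_k\subset R[t,t^{-1}].$$

Here $\mathcal F$ is a decreasing $T$-invariant filtration. For $k\ge1$, the quotient $\mathcal F^\lambda R_k/\mathcal F^{\lambda+1}R_k$ is the $\lambda$-eigenspace of $A_k$. See [WN] or [BHJ, §2].

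The polynomials of §1.1 take integer values for one-parameter subgroups, so their coefficients are rational. We may therefore take $\xi$ rational. By adding a scalar to $\xi$, we also arrange that the coefficient $b_0$ of $\alpha-\xi$ vanishes.

We now shift the filtration by $\xi$. If $s\in R_k$ is a $T$-eigenvector with character $\mu$, define its *weight* to be

$$\max\{\lambda:s\in\mathcal F^\lambda R_k\}-\mu(\xi).$$

All weights lie in $\frac1N\mathbb Z$ for a fixed integer $N\ge 1$. For $\lambda\in\mathbb R$, let $\mathcal G^\lambda R_k$ be the span of the eigenvectors of weight at least $\lambda$.

Call a basis $(s_i)$ of $R_k$ *adapted* if it consists of $T$-eigenvectors and each $\mathcal G^\lambda R_k$ is spanned by a subset of it. Every $K$-invariant inner product has an adapted orthonormal basis, by Gram–Schmidt in each $T$-eigenspace. Write $\lambda_i$ and $\mu_i$ for the weight and character of $s_i$. The pairs $(\lambda_i,\mu_i)$ are the joint eigenvalues of $\alpha-\xi$ and $T$ on $H^0(\mathcal X_0,\mathcal L_0^k)$. Our choice of $\xi$ therefore gives

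$$w_k:=\sum_i\lambda_i=-F_T\,k^n+O(k^{n-1}),\tag{1}$$

$$\sum_i\lambda_i\,\mu_i(\eta)=O(k^{n+1})\qquad\text{for every }\eta\in\mathfrak t.\tag{2}$$

Fix an adapted basis $(x_j)$ of $R_1$, with weights $\ell_j$, and put $C=\max_j|\ell_j|$. Since $\mathcal R$ is generated in degree one,

$$\mathcal G^\lambda R_k=\operatorname{span}\{x_{j_1}\cdots x_{j_k}:\ \ell_{j_1}+\dots+\ell_{j_k}\ge\lambda\}.\tag{3}$$

In particular $\mathcal G^\lambda R_k\cdot\mathcal G^{\lambda'}R_{k'}\subset\mathcal G^{\lambda+\lambda'}R_{k+k'}$, and the weights in degree $k$ satisfy $|\lambda_i|\le Ck$.

### 2.2. Kähler geometry

From now on, a *metric* is a $K$-invariant Hermitian metric $h$ on $L$ whose curvature form

$$\omega=-\tfrac{i}{2\pi}\partial\bar\partial\log h=\tfrac i{2\pi}g_{a\bar b}\,dz^a\wedge d\bar z^b$$

is positive. Every $K$-invariant Kähler form in $c_1(L)$ arises in this way. Put $dV=\omega^n/n!$, and let $S=-g^{a\bar b}\partial_a\partial_{\bar b}\log\det g$ be the scalar curvature. For a function $\phi$, put $\mathcal D\phi=\bar\partial(\operatorname{grad}^{1,0}\phi)$. The metric is *extremal* if $\mathcal DS=0$.

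Each $\eta\in\mathfrak t$ acts on sections of $L^k$ by the operator

$$\nabla_{v_\eta}+k\theta_\eta,\tag{4}$$

which multiplies an eigenvector of character $\mu$ by $\mu(\eta)$. Here $\nabla$ is the Chern connection, and the *Hamiltonian* $\theta_\eta$ is a real $K$-invariant function, linear in $\eta$. The holomorphic vector field $v_\eta=\operatorname{grad}^{1,0}\theta_\eta$ is independent of $h$, and its imaginary part is tangent to the $K$-orbits. The operator (4) is also independent of $h$. Hence, for $K$-invariant $\phi$, the Hamiltonians of $e^{-\varepsilon\phi}h$ are

$$\theta^\varepsilon_\eta=\theta_\eta+\varepsilon\,v_\eta(\phi).\tag{5}$$

Conversely, a real $K$-invariant function in $\ker\mathcal D$ generates a one-parameter group of automorphisms of $(M,L,h)$ commuting with $K$. Since $T$ is maximal, this group lies in $K$. Thus

$$\ker\mathcal D\cap C^\infty(M,\mathbb R)^K=\{\theta_\eta:\eta\in\mathfrak t\}.\tag{6}$$

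We use the following classical facts.

**(I) The Bergman expansion** (Tian, Catlin, Zelditch, Lu; see [Ze, Lu]). If $(s_i)$ is an orthonormal basis of $R_k$ for the $L^2$ product defined by $h^k$ and $dV$, then

$$\rho_k:=\sum_i|s_i|^2=k^n+\tfrac12Sk^{n-1}+O(k^{n-2})\quad\text{in }C^2(M).$$

**(II) Calabi's theorem** [Ca]. The identity component of the isometry group of an extremal Kähler metric is a maximal compact connected subgroup of $\operatorname{Aut}_0(M)$. Such subgroups are conjugate. So if $c_1(L)$ contains an extremal Kähler metric, it contains a $K$-invariant one.

**(III) The variation of scalar curvature** ([LS]; [Sz2, §4.1]). For a smooth real function $\phi$, the scalar curvature of $e^{-\varepsilon\phi}h$ satisfies, uniformly on $M$,

$$S_\varepsilon=S+\varepsilon\big(-\mathcal D^*\mathcal D\phi+g^{a\bar b}\,\partial_aS\,\partial_{\bar b}\phi\big)+O(\varepsilon^2).$$

The operator $\mathcal D^*\mathcal D$ is self-adjoint and elliptic.

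## 3. The mean weight

In this section $h$ is any metric, not necessarily extremal. Take an adapted $L^2$-orthonormal basis $(s_i)$ of $R_k$, and define the *mean weight*

$$u_k=\frac{\sum_i\lambda_i|s_i|^2}{k\sum_i|s_i|^2}.$$

This function is $K$-invariant and satisfies $|u_k|\le C$. The constant $C$ does not depend on $h$ or $k$. The error terms in this section may depend on $h$.

**Lemma 1.** *For every $\eta\in\mathfrak t$, we have $\int_M u_k\theta_\eta\,dV\to0$ as $k\to\infty$.*

*Proof.* Apply (4) to $s_i$ and take the pointwise inner product with $s_i$. This gives

$$\mu_i(\eta)|s_i|^2=v_\eta(|s_i|^2)+k\theta_\eta|s_i|^2.$$

Integrating by parts, we obtain

$$\Big|\mu_i(\eta)-k\int\theta_\eta|s_i|^2\,dV\Big|\le\sup|\operatorname{div}v_\eta|.$$

There are $O(k^n)$ indices $i$, and $|\lambda_i|\le Ck$. Hence

$$k^2\int u_k\theta_\eta\,\rho_k\,dV=\sum_i\lambda_i\mu_i(\eta)+O(k^{n+1}),$$

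which is $O(k^{n+1})$ by (2). Divide by $k^{n+2}$ and use $k^{-n}\rho_k\to1$. ∎

**Lemma 2.** *As $k\to\infty$, we have $\;2F_T\ge-\int_M u_kS\,dV-o(1)$.*

*Proof.* The Fubini–Study metric $h^k/\rho_k$ on $L^k$ has curvature form $k\omega_k$, where by (I)

$$\omega_k=\omega+\tfrac i{2\pi k}\partial\bar\partial\log\rho_k=\omega+O(k^{-2}).$$

We claim that

$$\int u_k\,\omega_k^n\le0.\tag{7}$$

Granting this, $\int u_k\,dV\le O(k^{-2})$. Then (I) gives

$$\frac{w_k}{k^n}=k^{1-n}\int u_k\rho_k\,dV
=k\int u_k\,dV+\frac12\int u_kS\,dV+O(k^{-1})
\le\frac12\int u_kS\,dV+O(k^{-1}),$$

and the lemma follows from (1).

To prove (7), we fix $k$ and compare $R_k$ with $R_{km}$ as $m\to\infty$. For the rest of the proof, norms and $L^2$ products are taken with respect to powers of $h^k/\rho_k$ and the volume form $dV'=(k\omega_k)^n/n!$. Put $V=\int dV'$, so that $d_{km}=Vm^n+o(m^n)$.

For an ordered $m$-tuple $I=(i_1,\dots,i_m)$, put $s_I=s_{i_1}\cdots s_{i_m}$ and $\lambda_I=\lambda_{i_1}+\dots+\lambda_{i_m}$. Since now $\sum_i|s_i|^2=1$, we have pointwise

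$$\sum_I|s_I|^2=1,\qquad\sum_I\lambda_I|s_I|^2=mk\,u_k.$$

Let $(\sigma_j)$ be an adapted orthonormal basis of $R_{km}$, with weights $\tau_j$, and set

$$q_j=m^n\sum_I|\langle s_I,\sigma_j\rangle|^2.$$

Since $s_I\in\mathcal G^{\lambda_I}R_{km}$, we have $\langle s_I,\sigma_j\rangle=0$ unless $\lambda_I\le\tau_j$. Therefore

$$km^{n+1}\int u_k\,dV'=m^n\sum_{I,j}\lambda_I|\langle s_I,\sigma_j\rangle|^2
\le\sum_j\tau_jq_j=w_{km}+\sum_j\tau_j(q_j-1).\tag{8}$$

We show that the $q_j$ are close to $1$ in mean square. By Parseval's identity, $\sum_jq_j=Vm^n$. Next, let $\kappa(x,y)=\sum_is_i(x)\otimes\overline{s_i(y)}$, so that $\kappa^m=\sum_Is_I(x)\otimes\overline{s_I(y)}$. The numbers $q_j$ are the inner products of $m^n\kappa^m$ with the orthonormal sections $\sigma_j(x)\otimes\overline{\sigma_j(y)}$ on $M\times M$. Bessel's inequality gives

$$\sum_jq_j^2\le m^{2n}\iint|\kappa(x,y)|^{2m}\,dV'(y)\,dV'(x).$$

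This is a Laplace integral. The $s_i$ embed $M$ in projective space, so $|\kappa|<1$ off the diagonal. Given $x$, choose holomorphic coordinates $z$ centred at $x$ with $k\omega_k=\frac i2\sum dz^a\wedge d\bar z^a$ at $x$. A unitary change of the $s_i$ leaves $\kappa$ unchanged, and after such a change only $s_1$ is nonzero at $x$. Put $\zeta=(s_i/s_1)_{i\ge2}$. Then $k\omega_k=\frac{i}{2\pi}\partial\bar\partial\log(1+|\zeta|^2)$ near $x$, and

$$|\kappa(x,\cdot)|^2=(1+|\zeta|^2)^{-1}=1-\pi|z|^2+O(|z|^3).$$

By compactness these estimates can be taken uniform in $x$. Rescaling $z$ by $\sqrt m$ gives, uniformly in $x$,

$$m^n\int|\kappa(x,y)|^{2m}\,dV'(y)\longrightarrow\int_{\mathbb C^n}e^{-\pi|z|^2}=1.$$

Hence $\sum_jq_j^2\le Vm^n+o(m^n)$, and

$$\sum_j(q_j-1)^2=\sum_jq_j^2-2Vm^n+d_{km}=o(m^n).$$

Since $|\tau_j|\le Ckm$, the Cauchy–Schwarz inequality shows that the last sum in (8) is $o(m^{n+1})$. Also $w_{km}=O(m^n)$ by (1). Dividing (8) by $m^{n+1}$ and letting $m\to\infty$ proves (7). ∎

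**Lemma 3.** *Suppose that the sections $x_j$ with $\ell_j\ge0$ have a common zero $p\in M$. Fix a metric $h_0$. Then there are $\delta>0$ and a nonempty $K$-invariant open set $U$ such that, for every metric $h$ with $\frac12h_0\le h\le2h_0$,*

$$\limsup_{k\to\infty}\ \sup_Uu_k\le-\delta.$$

*Proof.* Choose $\delta>0$ so that every negative $\ell_j$ is at most $-2\delta$, and put $\gamma=\delta/(C+2\delta)$. If exactly $r$ factors of a monomial $x_{j_1}\cdots x_{j_k}$ have nonnegative weight, then

$$\ell_{j_1}+\dots+\ell_{j_k}\le Cr-2\delta(k-r).$$

If the left side is at least $-\delta k$, it follows that $r\ge\gamma k$. So by (3), every section in $\mathcal G^{-\delta k}R_k$ vanishes at $p$ to order at least $\gamma k$.

Choose holomorphic coordinates $z$ centred at $p$ and a holomorphic frame $e$ of $L$, both defined near $\{|z|\le1\}$. Choose $\Lambda\ge 1$ such that $\Lambda^{-1}\le|e|_h^2\le\Lambda$ on this ball for all $h$ as in the statement. Let

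$$B=\{\Lambda^2|z|^{2\gamma}<\tfrac12\}.$$

This smaller ball does not depend on $h$.

Now fix $h$, and take $k$ so large that $\frac12k^n\le\rho_k\le2k^n$. Suppose that $\lambda_i\ge-\delta k$, and write $s_i=f_ie^k$. Since $|s_i|^2\le\rho_k$, we have $|f_i|^2\le2k^n\Lambda^k$ on the unit ball. The Schwarz lemma, applied on lines through the origin, improves this to

$$|f_i(z)|^2\le2k^n\Lambda^k|z|^{2\gamma k}.$$

Hence $|s_i|^2/\rho_k\le4\cdot2^{-k}$ on $B$. Discarding the terms with $\lambda_i<-\delta k$, which are nonpositive, we find on $B$ that

$$u_k+\delta=\sum_i\Big(\frac{\lambda_i}k+\delta\Big)\frac{|s_i|^2}{\rho_k}\le4(C+\delta)\,d_k\,2^{-k}.$$

The right side tends to $0$. As $u_k$ is $K$-invariant, we may take $U=K\cdot B$. ∎

## 4. Proof of the theorem

### Case 1: the sections $x_j$ with $\ell_j\ge0$ have a common zero

We show that $F_T>0$. By (II), there is an extremal metric $h_0$. By (6), its scalar curvature is $\theta_\chi$ for some $\chi\in\mathfrak t$.

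For a real $K$-invariant function $\phi$, put $h_\varepsilon=e^{-\varepsilon\phi}h_0$. The term $g^{a\bar b}\partial_aS\,\partial_{\bar b}\phi$ in (III) equals $\overline{v_\chi(\phi)}$. It is real, because $\operatorname{Im}v_\chi$ annihilates $\phi$. So (III) and (5) give

$$S_\varepsilon=\theta_\chi^\varepsilon-\varepsilon\,\mathcal D^*\mathcal D\phi+O(\varepsilon^2),\tag{9}$$

where $\mathcal D$ is the operator of $h_0$. In particular, $\mathcal D^*\mathcal D$ preserves $C^\infty(M,\mathbb R)^K$.

Take $\delta$ and $U$ from Lemma 3. Choose a smooth $K$-invariant function $\psi\ge0$, supported in $U$ and not identically zero. By the Fredholm alternative and (6), we can write

$$\psi=\theta_\eta-\mathcal D^*\mathcal D\phi$$

with $\eta\in\mathfrak t$ and $\phi\in C^\infty(M,\mathbb R)^K$. We use this $\phi$ in (9). Since $\theta^\varepsilon_\eta=\theta_\eta+O(\varepsilon)$, we obtain

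$$S_\varepsilon=\theta^\varepsilon_{\chi-\varepsilon\eta}+\varepsilon\psi+E_\varepsilon,\qquad\sup|E_\varepsilon|\le C'\varepsilon^2,\tag{10}$$

with $C'$ independent of $\varepsilon$.

Fix $\varepsilon>0$ so small that $h_\varepsilon$ has positive curvature and $\frac12h_0\le h_\varepsilon\le2h_0$. Apply Lemma 2 to $h_\varepsilon$, substitute (10), and let $k\to\infty$. The first term of (10) contributes nothing, by Lemma 1. The second is controlled by Lemma 3, and the third by $|u_k|\le C$. The result is

$$2F_T\ \ge\ \varepsilon\delta\int_M\psi\,dV_\varepsilon-CC'\varepsilon^2\operatorname{Vol}(M).$$

The constants $\delta$, $C$ and $C'$ do not depend on $\varepsilon$, and $\int\psi\,dV_\varepsilon\to\int\psi\,dV_0>0$ as $\varepsilon\to0$. So the right side is positive for small $\varepsilon$, and $F_T>0$.

### Case 2: the sections $x_j$ with $\ell_j\ge0$ have no common zero

This case is purely algebraic.

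*The weights are bounded and nonpositive.* By the Nullstellensatz, there is $k_0$ such that

$$R_k=\sum_{\ell_j\ge0}x_jR_{k-1}\qquad\text{for all }k>k_0.$$

Fix an integer $D\ge Ck_0$. By induction on $k$, every weight in every degree is at least $-D$.

Suppose that some $\ell_j$ is positive. The subspace $x_j^kR_k\subset\mathcal G^{k\ell_j-D}R_{2k}$ has dimension $d_k$. Hence

$$w_{2k}\ge k\ell_jd_k-Dd_{2k}.$$

The right side grows like $k^{n+1}$, contradicting (1). So all $\ell_j\le0$, and by (3) all weights lie in $[-D,0]$. Now (1) reads

$$\sum_i|\lambda_i|=F_T\,k^n+O(k^{n-1}).\tag{11}$$

In particular $F_T\ge0$. Assume from now on that $F_T=0$.

*The element $\xi$ is integral.* Let $W_k\subset R_k$ be the sum of the $T$-eigenspaces whose characters satisfy $\mu(\xi)\in\mathbb Z$. It contains every eigenvector of weight $0$. Nonzero weights have absolute value at least $1/N$, so by (11) the codimension of $W_k$ is $O(k^{n-1})$.

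For large $k$, the subspaces $x_jW_k$ and $W_{k+1}$ of $R_{k+1}$ therefore have nonzero intersection. This forces the character of each $x_j$ to be integral on $\xi$. Since $T$ acts faithfully on $R_1$, these characters generate its character lattice. Thus $\xi$ is a one-parameter subgroup of $T$.

*The normalisation is a product.* Compose the $\mathbb C^*$-action on $(\mathcal X,\mathcal L)$ with the inverse of $\xi$. The filtration of the new action is $\mathcal G$. Its weights lie in $[-D,0]$, so the corresponding trivialisation over $t\ne0$ gives

$$t^DR[t]\subset\mathcal R\subset R[t].$$

As an $\mathcal R$-module, $R[t]$ is isomorphic to the ideal $t^DR[t]$ of the Noetherian ring $\mathcal R$, and so is finite. Taking $\operatorname{Proj}$ gives a finite morphism

$$\nu:M\times\mathbb C\to\mathcal X$$

which is an isomorphism over $t\neq0$ and pulls $\mathcal L$ back to $L$. Hence $\nu$ is the normalisation. The original $\mathbb C^*$-action lifts to the product action defined by $\xi$.

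Finally, the sheaf $\nu_*\mathcal O_{M\times\mathbb C}/\mathcal O_{\mathcal X}$ is associated with the graded module $R[t]/\mathcal R$. The degree $k$ part of this module has dimension $\sum_i|\lambda_i|=O(k^{n-1})$. So the support of the sheaf has dimension at most $n-1$, that is, codimension at least two in $\mathcal X$. Outside this support $\nu$ is an isomorphism. This proves the theorem. ∎

## 5. The equality case is exact

This section is not needed for the proof. It shows that the conclusion in the equality case cannot be strengthened.

Suppose that the normalisation of a compatible test configuration is a product, and that the normalisation map is an isomorphism outside codimension two. The torus $T$ acts faithfully on the central fibre $(M,L)$ of the normalisation, hence as a maximal torus. The $\mathbb C^*$-action on that fibre commutes with $T$, so it is given by a one-parameter subgroup $\xi$ of $T$. After composing the action with the inverse of $\xi$, we have $\mathcal R\subset R[t]$ and

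$$\sum_i|\lambda_i|=\dim(R[t]/\mathcal R)_k=O(k^{n-1}).$$

It follows that $\alpha-\xi$ is orthogonal to $\mathfrak t$ and that $F(\alpha-\xi)=0$. Thus $F_T=0$.

Such a configuration need not itself be a product, as the following torus-invariant version of the example in [LX] shows. Take $(M,L)=(\mathbb P^1,\mathcal O(3))$ and

$$\mathcal X=\operatorname{Proj}\,\mathbb C[t][x^3,\ t\,x^2y,\ xy^2,\ y^3].$$

In degree $k\ge1$, the monomial $x^{3k-1}y$ has weight $-1$ and all other monomials have weight $0$. So $F_T=0$, although $\mathcal X$ is not normal.

## References

[AP] C. Arezzo, F. Pacard, *Blowing up and desingularizing constant scalar curvature Kähler manifolds*, Acta Math. 196 (2006).

[APS] C. Arezzo, F. Pacard, M. Singer, *Extremal metrics on blowups*, Duke Math. J. 157 (2011).

[BDL] R. Berman, T. Darvas, C. H. Lu, *Regularity of weak minimizers of the K-energy and applications to properness and K-stability*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

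[BHJ] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs*, Ann. Inst. Fourier 67 (2017).

[BJ] S. Boucksom, M. Jonsson, *On the Yau–Tian–Donaldson conjecture for weighted cscK metrics*, arXiv:2509.15016.

[Ca] E. Calabi, *Extremal Kähler metrics II*, in Differential Geometry and Complex Analysis, Springer, 1985.

[De] R. Dervan, *Relative K-stability for Kähler manifolds*, arXiv:1611.00569.

[D1] S. K. Donaldson, *Scalar curvature and stability of toric varieties*, J. Differential Geom. 62 (2002).

[D2] S. K. Donaldson, *Lower bounds on the Calabi functional*, J. Differential Geom. 70 (2005).

[Fi] S. Finski, *Toeplitz operators, submultiplicative filtrations and weighted Bergman kernels*, arXiv:2411.05566.

[Hi] T. Hisamoto, *Orthogonal projection of a test configuration to vector fields*, arXiv:1610.07158.

[LS] C. LeBrun, S. R. Simanca, *Extremal Kähler metrics and complex deformation theory*, Geom. Funct. Anal. 4 (1994).

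[LX] C. Li, C. Xu, *Special test configuration and K-stability of Fano varieties*, Ann. of Math. 180 (2014).

[Lu] Z. Lu, *On the lower order terms of the asymptotic expansion of Tian–Yau–Zelditch*, Amer. J. Math. 122 (2000).

[M1] T. Mabuchi, *K-stability of constant scalar curvature polarization*, arXiv:0812.4093.

[M2] T. Mabuchi, *Relative stability and extremal metrics*, J. Math. Soc. Japan 66 (2014).

[PS] F. T. Pokorny, M. Singer, *Toric partial density functions and stability of toric varieties*, arXiv:1111.5259.

[SZ] B. Shiffman, S. Zelditch, *Random polynomials with prescribed Newton polytope*, J. Amer. Math. Soc. 17 (2004).

[St1] J. Stoppa, *K-stability of constant scalar curvature Kähler manifolds*, Adv. Math. 221 (2009).

[St2] J. Stoppa, *A note on the definition of K-stability*, arXiv:1111.5826.

[SS] J. Stoppa, G. Székelyhidi, *Relative K-stability of extremal metrics*, J. Eur. Math. Soc. 13 (2011), 899–909.

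[Sz1] G. Székelyhidi, *Extremal metrics and K-stability*, Bull. Lond. Math. Soc. 39 (2007).

[Sz2] G. Székelyhidi, *An Introduction to Extremal Kähler Metrics*, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

[WN] D. Witt Nyström, *Test configurations and Okounkov bodies*, Compos. Math. 148 (2012).

[Ze] S. Zelditch, *Szegő kernels and a theorem of Tian*, Internat. Math. Res. Notices 1998, no. 6.

[ZZ] B. Zhou, X. Zhu, *A note on the K-stability on toric manifolds*, arXiv:0706.0505.
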